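\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\tb}{\operatorname{tb}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Lagrangian spheres in $\R^4$ with one singular point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a smooth injective map from the $2$-sphere to standard symplectic $\R^4$ that is a Lagrangian embedding away from a single point. More generally, we show that every closed connected locally flat surface in $\R^4$ is topologically isotopic to the image of such a map, and that the map can be taken to be exact. This settles the existence problem for Lagrangian embeddings of closed surfaces with unrestricted singularities, whose remaining cases were the sphere and the projective plane. Along the way, we use Freedman's theory to build a planar Lagrangian cap that takes the place of the disk cap forbidden by the slice-Bennequin inequality.
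\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

\subsection*{Scientific Context}
Gromov proved that no closed embedded Lagrangian in $(\R^{2n},\omega=d\lambda)$ is exact \cite{Gro85}. Soon afterwards, Givental began to study what becomes of this theorem, and of the topological restrictions on Lagrangian surfaces, when singular points are allowed \cite{Giv86}; see also \cite{Arn86}. We call a $C^\infty$ injective map $f:\Sigma\to\R^4$ of a closed surface a \dfn{singular Lagrangian embedding} if $f^*\omega=0$. It is \dfn{exact} if $f^*\lambda$ is exact, and its \dfn{singular points} are those at which it fails to be an immersion.

Givental found a stable singularity of such maps, the open Whitney umbrella, and used it to embed all orientable surfaces of positive genus. Nemirovski and Siegel later determined exactly which surfaces embed with a given number of umbrellas \cite{NS16}. Every closed surface occurs except $S^2$ and $\R P^2$; see also the account in \cite{SS16}. These are the two surfaces for which an embedding would automatically be exact. Givental had conjectured that no surface with umbrellas is exact. As observed in \cite[Section 7]{NS16}, the Lagrangian caps of Lin \cite{Lin16} give a counterexample of genus two.

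In higher dimensions, one singular point removes the obstruction for spheres. Eliashberg and Murphy embed $S^n$ in $\R^{2n}$ as a Lagrangian with one conical point for all $n\geq3$ \cite{EM13}. They also explain why this fails for $n=2$: the link of the conical point would be a smoothly slice Legendrian knot with $\tb=1$, contradicting Rudolph's slice-Bennequin inequality \cite{Rud95}. Both this obstruction and those of \cite{NS16} depend on the type of the singularities. To our knowledge, the underlying existence problem has remained open.

\begin{question}\label{q: main}
Do $S^2$ and $\R P^2$ admit singular Lagrangian embeddings in $\R^4$? Which closed surfaces admit exact ones?
\end{question}

\subsection*{Main results}
We answer Question~\ref{q: main} using a single singular point, and we prescribe the knot type of the surface as well.

\begin{theorem}\label{thm: main}
Let $\Sigma\subset\R^4$ be a closed connected locally flat surface, orientable or not, and give $\Sigma$ a smooth structure as an abstract surface. Then there are a point $\sigma\in\Sigma$ and a $C^\infty$ injective map $f:\Sigma\to\R^4$ such that
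\begin{enumerate}
\item $f^*\lambda$ is exact, so in particular $f^*\omega=0$;
\item $f$ is an immersion on $\Sigma\setminus\{\sigma\}$;
\item $f(\Sigma)$ is topologically ambient isotopic to $\Sigma$.
\end{enumerate}
\end{theorem}

By Gromov's theorem, the number of singular points cannot be reduced.

\begin{corollary}
Every closed connected surface, including $S^2$ and $\R P^2$, admits an exact singular Lagrangian embedding in $\R^4$ with one singular point and locally flat image. Every locally flat $2$-knot, including the unknot, is realized in this way.
\end{corollary}

\begin{remark}
Theorem~\ref{thm: main} is a Lagrangian counterpart of Gompf's theorem that tame surfaces in complex surfaces acquire Stein neighborhoods after a topological isotopy \cite{Gom05}. The idea that Freedman's theory can overcome a Thurston--Bennequin obstruction comes from that work. Stabilization has been used to make smooth cobordisms Lagrangian by Lin \cite{Lin16} and, with control of the isotopy class of a concordance, by Dimitroglou Rizell \cite{DR24}. In our setting the positive end may not be stabilized and no genus may be added.
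\end{remark}

\subsubsection*{A substitute for the disk cap}
We show in Proposition~\ref{prop: movie} that a suitably ordered smooth cobordism can be built from elementary Lagrangian cobordisms and one illegal move, which caps a standard Legendrian unknot with a disk. The following theorem provides a legal replacement for this move.

\begin{theorem}\label{thm: bead}
There is a Legendrian link $\Theta\subset S^3$ with a Lagrangian cap $C$, whose components bound disjoint disks $D,\Delta^1,\dots,\Delta^m$ in $B^4$, such that
\begin{enumerate}
\item $D$ is locally flat;
\item the $\Delta^i$ are smooth and simultaneously boundary parallel, and $\tb(\partial\Delta^i)=-1$;
\item $C\cup D\cup\Delta^1\cup\dots\cup\Delta^m$ is a topologically unknotted $2$-sphere.
\end{enumerate}
\end{theorem}

Using $C$ at each maximum, we make $\Sigma$ Lagrangian outside a ball without changing its topological type. Inside the ball there remain one connected locally flat surface and some boundary parallel disks. We then repeat the procedure in that ball. Each round turns the previous disks into Lagrangian disks, so the limit has only one end. A rescaling makes the limit smooth at that end.

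\subsection*{Organization}
Sections~\ref{sec: geometric} and~\ref{sec: topological} collect the symplectic and topological tools. We prove Theorem~\ref{thm: bead} in Section~\ref{sec: cap}. Section~\ref{sec: descent} carries out one round of the construction, and Section~\ref{sec: limit} passes to the limit and proves Theorem~\ref{thm: main}.

\section{Geometric background}\label{sec: geometric}

\subsection{Legendrian links and Lagrangian cobordisms}
We use coordinates $(q,p)\in\R^2\times\R^2$ and the form $\lambda=\frac12(p\,dq-q\,dp)$, whose Liouville field $Z_0$ is radial. Thus $\R^4\setminus0$ is the symplectization of the standard contact $S^3$. We identify the complement of a point in $S^3$ with $(\R^3,\ker(dz-y\,dx))$ and describe links by their fronts. We write $O$ for the standard unknot with $\tb=-1$, and $S_\pm$ for the two stabilizations.

A \dfn{Lagrangian cobordism} from $\La_-$ to $\La_+$ is a properly embedded Lagrangian surface $W\subset\R^4\setminus0$ that agrees with the cone over the Legendrian link $\La_-$ near $0$ and with the cone over $\La_+$ near $\infty$. It need not be connected or orientable. It is a \dfn{cap} for $\La_-$ if $\La_+=\emptyset$. It is \dfn{exact} if $\lambda|_W$ has a primitive that is constant near $0$ and constant near $\infty$. Cobordisms can be concatenated after dilation. After truncating the ends, we also regard $W$ as a smooth surface in $S^3\times[0,1]$ with bottom $\La_-$ and top $\La_+$.

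Each of the following moves, read from bottom to top, is realized by an exact Lagrangian cobordism that is smoothly the trace of the move \cite{Cha10,EHK16}.
\begin{itemize}
\item \textbf{Isotopy.} Any Legendrian isotopy.
\item \textbf{Birth.} A copy of $O$ appears in a Darboux ball disjoint from the link.
\item \textbf{Saddle.} Two facing cusps $\succ\ \prec$ are replaced by two parallel strands. Smoothly, this is surgery on the flat band between the cusps.
\end{itemize}
The connected sum $\La\#\La'$ along chosen components is the result of a saddle move joining the two halves of the split union $\La\sqcup\La'$.

We will use three classical results.

\begin{theorem}[\cite{EF09}]\label{thm: EF}
In a tight contact $3$-manifold, Legendrian unknots with the same classical invariants are Legendrian isotopic. In particular, every unknot with $\tb=-1$ is Legendrian isotopic to a small copy of $O$.
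\end{theorem}

\begin{theorem}[\cite{FT97}; Theorem 1, \cite{DG11}]\label{thm: FT}
Smoothly isotopic oriented Legendrian knots in a contact $3$-manifold have Legendrian isotopic stabilizations.
\end{theorem}

\begin{theorem}[\cite{Gro85}; Theorem 9.4.2, \cite{MS12}]\label{thm: Gromov}
A contractible symplectic $4$-manifold that agrees with standard $\R^4$ outside a compact set is symplectomorphic to standard $\R^4$.
\end{theorem}

\subsection{Stabilizations}
Our first lemma is a variant of the moves in \cite[Section 1]{Lin16}.

\begin{lemma}\label{lemma: fission}
There is a sequence of isotopies and one saddle move leading from $S_+S_-(\La\#\La')$ to $\La\sqcup\La'$. Here the summed component is stabilized. Smoothly, the saddle is the one that undoes the connected sum.
\end{lemma}

\begin{proof}
The neck of $\La\#\La'$ consists of two parallel horizontal strands. Give each of them a zigzag of the following shape: coming from the left, the strand runs into a right cusp, doubles back upward to a left cusp, and continues to the right. The strands are oppositely oriented, so these stabilizations have opposite signs. Place the upper zigzag to the left of the lower one. The right cusp of the upper zigzag then faces the left cusp of the lower zigzag, and we apply the saddle move there. In the resulting front, the two left endpoints are joined by an arc with one cusp, and so are the two right endpoints. No crossings occur at any stage. Retracting the two cusps gives $\La\sqcup\La'$.
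\end{proof}

We also need a version of Theorem~\ref{thm: FT} that remembers the isotopy. We identify a link smoothly with its stabilizations by straightening the zigzags.

\begin{lemma}\label{lemma: stable}
Let $U$ be a Legendrian link, and let $K_s$, $s\in[0,1]$, be a smooth isotopy of links in $S^3\setminus U$ with $K_0$ and $K_1$ Legendrian. Then some stabilizations of $K_0$ and $K_1$ are joined by a Legendrian isotopy in $S^3\setminus U$. Its trace agrees with the trace of $K_s$ up to a diffeomorphism of $S^3\times[0,1]$ fixing the boundary and $U\times[0,1]$. We may assume that only double stabilizations $S_+S_-$ are applied to the components of $K_1$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into intervals so short that, on each of them, every component moves through cores of a fixed open solid torus, these tori being disjoint from each other and from $U$. At each interior division point, insert a detour to a Legendrian approximation and back, inside a thin tubular neighborhood. Apply Theorem~\ref{thm: FT} in each solid torus. This replaces each piece of the isotopy by a Legendrian isotopy between stabilizations of its ends. A Legendrian isotopy persists when both ends are stabilized in the same way, and zigzags slide along a knot within any neighborhood of it. After further stabilizations, the pieces can therefore be concatenated and the last assertion holds.

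It remains to compare the traces of two isotopies in a solid torus $V$ between the same oriented cores. Extend them to compactly supported ambient isotopies $\phi_s$ and $\phi_s'$. Then $\psi=\phi_1^{-1}\phi_1'$ preserves the initial core $c$, and after an isotopy preserving $c$ it is the identity near $c$. A diffeomorphism of $T^2\times[0,1]$ fixing the boundary is isotopic rel boundary to a Dehn twist along $T^2$ \cite{Wal68}, and every such twist is undone by rotating a neighborhood of $c$. Hence there is a path $\psi_s$ from the identity to $\psi$ through compactly supported diffeomorphisms of $(V,c)$. The loop $\phi_s\psi_s(\phi_s')^{-1}$ carries one trace to the other.
\end{proof}

\subsection{Arcs on Lagrangian surfaces}
A \dfn{petal} is a properly embedded line in $\R^4\setminus0$ whose two ends run radially into the origin. The next lemma is an instance of the well-known flexibility of isotropic curves.

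\begin{lemma}\label{lemma: arcs}
Let $L,L'\subset\R^4\setminus0$ be Lagrangian surfaces, and let $\alpha_j\subset L$ and $\alpha_j'\subset L'$ be finite families of disjoint petals. Suppose that for each $j$,
\begin{enumerate}
\item $\alpha_j$ and $\alpha_j'$ have the same ends, and near each end $L$ and $L'$ agree with the same Lagrangian plane;
\item $\int_{\alpha_j}\lambda=\int_{\alpha_j'}\lambda$;
\item the paths of Lagrangian planes $TL|_{\alpha_j}$ and $TL'|_{\alpha_j'}$ are homotopic rel ends.
\end{enumerate}
Then a compactly supported Hamiltonian isotopy of $\R^4\setminus0$ takes each $\alpha_j$ to $\alpha_j'$, and takes a neighborhood of $\alpha_j$ in $L$ into $L'$.
\end{lemma}

\begin{proof}
Since $\R^4\setminus0$ is a simply connected $4$-manifold, the two families are joined by a compactly supported smooth isotopy $\gamma_s$. We first make the integral of $\lambda$ over each line independent of $s$. Choose a stationary segment of the line, with a Darboux neighborhood that the rest of $\gamma_s$ never enters, and in which the segment lies on the $q_1$-axis. Replace the segment by
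\[
p_1=0,\qquad q_2=\epsilon\rho(q_1)\cos nq_1,\qquad p_2=b\rho(q_1)\sin nq_1,
\]
where $\rho$ is a bump function. This changes the integral by $-b\epsilon\big(\frac n2\int\rho^2+O(1)\big)$. For fixed small $\epsilon$ and large $n$, a small function $b=b(s)$ therefore keeps the integral constant. By (2) it vanishes at $s=0,1$, where we can shrink $\epsilon$ to zero without changing the integral.

Now $\omega(\partial_s\gamma_s,\cdot)$ has a compactly supported primitive on each line. Extend these primitives to compactly supported functions $H_s$ with $dH_s=\omega(\partial_s\gamma_s,\cdot)$ along $\gamma_s$. The resulting Hamiltonian isotopy induces $\gamma_s$, so we may assume that $\alpha_j=\alpha_j'$.

Choose Weinstein coordinates in which $L'=\{p=0\}$ and $\alpha_j$ is the $q_1$-axis. Along $\alpha_j$, the plane $TL$ is spanned by $\partial_{q_1}$ and a line in the $(q_2,p_2)$-plane. By (3), the angle $\vartheta(q_1)$ between this line and the $q_2$-axis can be taken to have compact support. A cut-off of the Hamiltonian $\pm\frac12\vartheta(q_1)(q_2^2+p_2^2)$ makes $L$ tangent to $L'$ along $\alpha_j$. Near $\alpha_j$, the surface $L$ is then the graph of the differential of a function of $q$ that vanishes to second order along $\alpha_j$ and vanishes identically near its ends. A cut-off of this function generates the rest of the isotopy.
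\end{proof}

\section{Topological background}\label{sec: topological}

In this section, we recall what we need about surfaces in the $4$-ball and put a locally flat surface into a convenient position. Surfaces in a ball are compact, properly embedded, and smooth near their boundary.

\subsection{Locally flat surfaces}
A \dfn{flat chart} for a surface $E$ is an open set $\Omega$ such that $(\Omega,\Omega\cap E)$ is homeomorphic to $(\R^4,\R^2)$.

\begin{theorem}[Freedman, Quinn]\label{thm: FQ}\leavevmode
\begin{enumerate}
\item A knot with Alexander polynomial $1$ bounds a locally flat disk in $B^4$.
\item A locally flat surface has a normal bundle extending a given one near its boundary.
\item A compact connected locally flat surface in a smooth $4$-manifold can be made smooth away from one interior point by a topological ambient isotopy, supported near the surface and away from its boundary.
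\end{enumerate}
\end{theorem}

Parts (1) and (2) are \cite[11.7B and 9.3]{FQ90}. Part (3) follows from \cite{Fre82,Qui82}; see \cite[Corollary 2.8]{Gom21}. The proof given there smooths a neighborhood of the $1$-skeleton and replaces the remaining $2$-cell by a core of a Casson handle. It leaves a smooth collar unchanged and does not use an orientation of the surface.

A family of disjoint smooth disks in a smooth $4$-ball is \dfn{trivial} if the disks are simultaneously boundary parallel. Equivalently, after an isotopy rel boundary, they miss the center and the radius function has just one critical point on each of them, a nondegenerate minimum.

\begin{definition}
A \dfn{spanned link} is a triple $(\La,E,\Delta)$ with the following properties. The surface $E\subset B^4$ is nonempty, connected and locally flat, and $\Delta$ is a trivial family of disks disjoint from $E$. The link $\La=\partial E\cup\partial\Delta$ is Legendrian, and each component of $\partial\Delta$ has $\tb=-1$. We allow $\partial E$ and $\Delta$ to be empty.
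\end{definition}

\subsection{Rooted cobordisms}
Let $F\subset S^3\times[0,1]$ be a smooth cobordism on which the height is a Morse function. We use the standard \dfn{normal form} \cite{KSS82,BP16}. After an isotopy rel boundary that creates and cancels no critical points, all minima lie below all saddles, and all maxima lie above them. Moreover, the saddles can be represented by disjoint bands in a single level, so they can be performed in any order.

\begin{definition}
Suppose that $F$ has distinct critical values and that some components of its bottom have been declared frozen. A component of a regular level is \dfn{frozen} if it comes from one of these or from a minimum, and has not been touched by a saddle on the way up. All other components are \dfn{active}. We call $F$ \dfn{rooted} if the band of every saddle has at least one foot on an active component of the level just below it, and every maximum caps an active component.
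\end{definition}

In a rooted cobordism, each active component just above a saddle contains an arc of an active component just below it.

\begin{lemma}\label{lemma: rooted}
Let $(\La,E,\Delta)$ be a spanned link. After a topological ambient isotopy of $E$ supported in $\Int B^4\setminus\Delta$, there are a flat chart $\Omega\subset\Int B^4\setminus\Delta$ for $E$ and a smooth ball $B'\subset\Omega$ with the following properties.
\begin{enumerate}
\item $E\cap B'=E'\sqcup\Delta'$, where $E'$ is nonempty and connected and $\Delta'$ is trivial.
\item $F=(E\cup\Delta)\setminus\Int B'$ is smooth. Under some identification of $B^4\setminus\Int B'$ with $S^3\times[0,1]$ it is rooted, with frozen components $\partial\Delta'$ at the bottom and $\partial\Delta$ at the top.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $E$ smooth away from a point $x$, and choose $\Omega$ around $x$. Take a round ball $B_1\subset\Omega$ centered at $x$ whose boundary is transverse to $E$. Let $E_1$ be the component of $E\cap B_1$ containing $x$. Take a concentric ball $B_0$, again with transverse boundary, so small that $E\cap B_0\subset E_1$.

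Put the part of $E$ in $B_1\setminus\Int B_0$ in normal form, with the saddles of $E_1$ below the other saddles. Let $B'$ be the sublevel ball that contains all minima, the saddles of $E_1$, and no other critical points. The surface $E_1$ is obtained from $E'=E_1\cap B'$ by adding collars and disks, so $E'$ is connected. The other components of $E\cap B_1$ miss $B_0$. They therefore meet $B'$ in disks with one minimum each. This proves (1).

Since $\Int B^4\setminus\Delta$ is connected, the disk theorem moves $B'$ to a small round ball about the center without moving $\Delta$. We can thus choose the identification in (2) so that each disk of $\Delta$ has one minimum and no other critical point. Put $F$ in normal form. Consider the graph whose vertices are the circles just below the saddles and whose edges are the bands. A component of this graph containing an edge belongs to $E$, since $\Delta$ has no saddles. It must contain a circle of $\partial E'$, for otherwise it would give, together with disks of $\Delta'$, a component of $E$ disjoint from $E'$. We can therefore order the bands so that each has a foot on $\partial E'$ or on a circle touched by an earlier band.

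A circle that is still frozen after all the saddles lies on a component of $E\cup\Delta$ that misses $E'$, that is, on $\Delta$. Hence the maxima cap only active components, and the frozen components at the top are those of $\partial\Delta$.
\end{proof}

\section{Lagrangian caps of topologically slice links}\label{sec: cap}

In this section, we prove Theorem~\ref{thm: bead}. We first construct an exact planar cap for a link that bounds three locally flat disks. We then enlarge the ball so that these three disks are joined into one. Whenever a link is moved by an isotopy, we carry its spanning disks along with it.

\subsection{An exact pair of pants}

\begin{proposition}\label{prop: pants}
There is a three-component Legendrian link $\Gamma$ that has an exact cap $P$ diffeomorphic to a pair of pants and bounds three disjoint locally flat disks in $B^4$. The union of $P$ with these disks is a topologically unknotted sphere.
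\end{proposition}

\begin{proof}
The positive untwisted Whitehead double of the right-handed trefoil has Alexander polynomial $1$ and a Legendrian representative with $\tb=1$ \cite{Rud95}. Stabilize it once to obtain $\Gamma_0\subset\R^3$ with $\tb(\Gamma_0)=0$. Let $\Gamma_1$ be its translate by a small amount $\delta$ in the $z$-direction, and put $\Xi=\Gamma_0\cup\Gamma_1$.

The translates of $\Gamma_0$ by $s\in[0,\delta]$ sweep out an embedded annulus. Over this annulus, the form $\lambda=e^t(dz-y\,dx)$ restricts to $e^t\,ds$. Choose an embedded curve $\gamma\subset\R_t\times[0,\delta]$ whose ends run to $t=-\infty$ along $s=0$ and $s=\delta$. Then $\gamma\times\Gamma_0$ is a Lagrangian cap for $\Xi$. On it, $\lambda$ has a primitive equal to $0$ at the end $\Gamma_1$ and to some constant $\kappa$ at the end $\Gamma_0$.

The knots $\Gamma_0$ and $\Gamma_1$ have linking number zero. By Theorem~\ref{thm: FQ}(1) and (2), the annulus between them extends to a locally flat $D^2\times[0,\delta]\subset B^4$. Its two faces are disjoint disks bounded by $\Xi$. Their union with $\gamma\times\Gamma_0$ bounds a locally flat $3$-ball, so it is an unknotted sphere.

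Take two copies of $\Xi$, differing by a translation in $x$, and sum them along $\Gamma_0$. Put $\Gamma=S_+S_-(\Xi\#\Xi)$, and let $A$ be the summed component. The link $\Gamma$ bounds the boundary connected sum of the two pairs of disks. Lemma~\ref{lemma: fission}, followed by two copies of $\gamma\times\Gamma_0$, gives a cap for $\Gamma$ that is a pair of pants. Its union with the three disks is a connected sum of two unknotted spheres. On this cap, $\lambda$ has a primitive that vanishes at both copies of $\Gamma_1$ and is constant at the end $A$.

We cancel this constant by moving $A$ along a Reeb flow; compare \cite[Section 3]{Lin16}. One of the two stabilizations of the zero section of $(J^1S^1,\ker(dz-y\,d\theta))$ has a sawtooth front of everywhere negative slope. Since $A$ is a stabilization of either sign, we may therefore assume that it lies in the part $\{y<0\}$ of a $\theta$-invariant standard neighborhood of a Legendrian knot, disjoint from the other components. Over this region, set $e^\tau=-ye^t$, so that
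\[
\lambda=e^\tau\,(d\theta-dz/y).
\]
For any compactly supported function $\varphi$, the map $\theta\mapsto\theta+\varphi(\tau)$ pulls $\lambda$ back to $\lambda+e^\tau\varphi'(\tau)\,d\tau$. It takes the cone over $A$ to a Lagrangian cobordism from $A$ to itself, smoothly isotopic to the cone, along which a primitive of $\lambda$ changes by $\int e^\tau\varphi'\,d\tau$. This number is arbitrary. Attaching a suitable such cobordism below our cap makes the cap exact.
\end{proof}

\subsection{Joining the disks}

\begin{proof}[Proof of Theorem~\ref{thm: bead}]
Let $P$ and $\Gamma$ be as in Proposition~\ref{prop: pants}. Choose disjoint petals $\alpha_1,\alpha_2\subset P$ joining one end of $P$ to each of the other two. Choose also disjoint petals $\ell_1,\ell_2$ in the plane $\R^2=\{p=0\}$, and let $\nu$ be the conormal bundle of $\ell=\ell_1\cup\ell_2$. Near an end of $\ell$ with unit direction $e$, the surface $\nu$ agrees with the plane $\Pi_e=\{q\in\R e,\ p\perp e\}$.

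\emph{Step 1: we make $P$ agree with $\nu$ near $\ell$.}
Contact isotopies of $S^3$ act on $\R^4\setminus0$, preserving $\lambda$ and cones. Using one, we arrange that $\alpha_j$ has the same ends as $\ell_j$, and that $\Gamma$ agrees with $\Pi_e\cap S^3$ near each of the four points $e$. This is hypothesis (1) of Lemma~\ref{lemma: arcs}. Hypothesis (2) holds because $P$ is exact and $\lambda$ vanishes on $\R^2$.

To obtain (3), let $e$ be one end of $\ell_j$. Consider the unitary maps of $\R^4=\C^2$ that fix $\C e$ and rotate its orthogonal complement through angles from $0$ to $k\pi$. Cut off this contact isotopy of $S^3$ near $e$. Its final map preserves the germ of $\Gamma$ at $e$, while $\Pi_e$ traverses a loop of Maslov index $\pm k$ during the isotopy. It thus changes the homotopy class of $TP|_{\alpha_j}$ by $\pm k$ and leaves the class for the other petal unchanged. A suitable $k$ for each $j$ gives (3).

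Perturb $\Gamma$ away from the four points so that it has no other intersections with the circle $S^3\cap\R^2$, and apply Lemma~\ref{lemma: arcs}. Now $P$ agrees with $\nu$ near $\ell$, and the set $X=(P\cap\R^2)\setminus\ell$ is compact. After a small Hamiltonian perturbation, $X$ is a finite set of transverse intersections. Near $x\in X$, the surface $P$ is a graph $q=x+\nabla u(p)$ with $u=O(|p|^2)$. Cutting off $u$ near $p=0$, we make $P$ agree with the fiber $\{q=x\}$ near $x$ without changing $X$.

\emph{Step 2: we construct a larger ball.}
Choose $\epsilon>0$ so that, in the region $|q|,|p|\leq2\epsilon$, the surface $P$ is conical and there are no points of $X$. Choose $R>2\epsilon$ with $P\subset\{|q|<R\}$. Let $a(r)$ be a smooth function that equals $\frac12$ on $[0,\epsilon]$, decreases to $0$ on $[\epsilon,2\epsilon]$, vanishes on $[2\epsilon,R]$, and is positive on $(R,\infty)$. We require $a\leq\frac12$ and $(ra)'\leq\frac12$ everywhere. Put
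\[
v(q)=a(|q|)\,q,\qquad Z=v\cdot\partial_q+(p-Dv\,p)\cdot\partial_p .
\]
The matrix $Dv$ is symmetric, with eigenvalues $a$ and $(ra)'$. Thus $Z$ is the sum of $p\cdot\partial_p$ and the cotangent lift of $v$, so it is a Liouville field. It equals $Z_0$ where $|q|\leq\epsilon$, and it satisfies $Z(|p|^2)\geq|p|^2$.

Let $g$ be a smooth convex function vanishing exactly on $[0,R]$, and set
\[
N=\big\{\,|p|^2/\delta^2+g(|q|)\leq1\,\big\}.
\]
This is a convex ball around the origin. The field $Z$ points out of $N$, because at each boundary point either $p\neq0$ or $|q|>R$. If $\delta$ is small enough, then $P\cap\{|p|\leq2\delta\}$ consists of three parts:
\begin{itemize}
\item the cone over $\Gamma$, in the region $|q|\leq\epsilon$;
\item two strips in $\nu$, in the region $|q|\geq\epsilon$;
\item disks in the fibers over $X$.
\end{itemize}
The field $Z$ is tangent to the first part because $Z=Z_0$ there, to the second because $v$ is tangent to $\ell$, and to the third because $v=0$ near $X$. Hence $\Theta=P\cap\partial N$ is Legendrian for the contact form $\lambda'=\iota_Z\omega|_{\partial N}$.

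In a tiny round ball about the origin, replace the cone over $\Gamma$ by the three locally flat disks. The two strips join these into one locally flat disk $D\subset N$. Let $\Delta^1,\dots,\Delta^m$ be the fibers of $N$ over $X$. They form a trivial family: the parts of $N$ lying over disjoint arcs from $X$ to the boundary of $N\cap\R^2$ are $3$-balls exhibiting the parallelism. Each $\Delta^i$ is a Lagrangian disk tangent to $Z$, so $\tb(\partial\Delta^i)=-1$ \cite{Cha10}. The union of $P\setminus N$ with $D$ and the $\Delta^i$ is, up to isotopy, the unknotted sphere of Proposition~\ref{prop: pants}.

\emph{Step 3: we make the ball round.}
Both $Z$ and $Z_0$ point out of $N$. By linear interpolation and Gray's theorem, there is a contactomorphism from $(\partial N,\ker\lambda')$ to the standard $S^3$ that is smoothly isotopic to radial projection. Hence there are a star-shaped domain $N'\subset\R^4$ and a diffeomorphism $N\to N'$ that takes $\lambda'$ to $\lambda|_{\partial N'}$ on the boundary. Remove $N$ and glue in $N'$, identifying collars by the flows of $Z$ and $Z_0$. The surface $P\setminus N$ continues smoothly as the cone over the image of $\Theta$ in $N'$.

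By Theorem~\ref{thm: Gromov}, the glued manifold is symplectomorphic to $\R^4$. Every germ of a symplectomorphism of $\R^4$ extends globally, so we may choose the identification to be the identity near $0\in N'$. Our surface then becomes a Lagrangian cap $C$ for $\Theta\subset S^3$. The configuration of ball, cap and disks has changed only by a diffeomorphism, which proves the theorem.
\end{proof}

\section{Lagrangian cobordisms from locally flat surfaces}\label{sec: descent}

In this section, we make the surface spanning a spanned link Lagrangian outside a smaller ball. We first allow disk caps and then replace them by copies of $C$.

\subsection{Legendrian movies}
A \dfn{Legendrian movie} is a finite sequence of isotopies, births, saddles and deaths, read from bottom to top. A \dfn{death} removes a copy of $O$ lying in a Darboux ball disjoint from the rest of the link. The trace of a movie is a smooth cobordism with one maximum for each death, and we call the movie rooted if its trace is.

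\begin{proposition}\label{prop: movie}
Let $F$ be a rooted cobordism whose frozen components at the bottom form an unlink. Suppose that its top is a Legendrian link whose frozen components have $\tb=-1$. Then a diffeomorphism of $S^3\times[0,1]$ fixing the top carries $F$ to the trace of a rooted Legendrian movie. This movie has the same frozen components at the bottom, and all of its frozen components have $\tb=-1$.
\end{proposition}

\begin{proof}
The frozen components form an unlink at every level, since each minimum adds a split unknot. We work downward. Suppose that the part of $F$ above some regular level is already the trace of a movie. Let $\La$ be the Legendrian link at that level and $U$ its frozen sublink, whose components have $\tb=-1$. Since the bottom is not fixed, we may insert the trace of any ambient isotopy here, applying its final map to all lower levels. Consider the next critical point.

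If it is a maximum, we take the new small circle to be a copy of $O$ and record a death.

If it is a minimum, then the disappearing component is frozen, and it bounds a disk disjoint from the rest of $\La$. Apply Theorem~\ref{thm: EF} in a ball around this disk, and record an isotopy and a birth. The smooth type of $F$ does not change, because spanning disks of an unknot in a ball are unique up to isotopy.

Suppose that it is a saddle. Then $\La$ is obtained from the smooth link $L$ just below it by surgery on a band $\beta$. The frozen components of $L$ are those of $U$ and at most one more, $U_0$, which carries one foot of $\beta$. Perform the following ambient isotopies in $S^3\setminus U$, omitting the references to $U_0$ if it is absent.
\begin{enumerate}
\item Shrink $U_0$ to a small copy of $O$. This is possible because $U\cup U_0$ is an unlink.
\item Keeping $U_0$ fixed as a set, contract $\beta$ toward its foot on $U_0$, and move it to the flat band between two facing cusps in a small box.
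\item Replace the active components by Legendrian approximations, without changing them in this box.
\end{enumerate}
This turns $L$ into a Legendrian link $\La_-$ whose frozen components have $\tb=-1$. It turns $\La$ into the Legendrian link $\La_+$ obtained from $\La_-$ by a saddle move.

By Lemma~\ref{lemma: stable}, the smooth isotopy from $\La_+$ to $\La$ can be replaced by a Legendrian isotopy with the same trace, after stabilizing the active components of both links. On $\La$ we use only double stabilizations. Since $F$ is rooted, the zigzags on $\La_+$ can be placed on arcs belonging to active components of $\La_-$. We add them to $\La_-$ as well, which does not affect its frozen components.

Finally, we remove each double stabilization of $\La$ by the moves
\[
S_+S_-(\La)=S_+S_-(\La\#O)\longrightarrow\La\sqcup O\longrightarrow\La,
\]
that is, by Lemma~\ref{lemma: fission} followed by a death. This saddle and this maximum cancel smoothly, and both involve only active components. We have now extended the movie below the critical point.
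\end{proof}

\subsection{Replacing the deaths}

\begin{proposition}\label{prop: descent}
Let $(\La,E,\Delta)$ be a spanned link. Then there are a spanned link $(\La^*,E^*,\Delta^*)$, a number $r\in(0,\frac12)$, and a Lagrangian cobordism $W$ from $\La^*$ to $\La$, truncated to the shell $r\leq|x|\leq1$ and conical near its boundary, such that
\begin{enumerate}
\item the $1$-form $\lambda|_W$ is exact;
\item some homeomorphism of $B^4$ fixing $\partial B^4$ takes $W\cup r(E^*\cup\Delta^*)$ to $E\cup\Delta$, and takes $rB^4$ into a flat chart for $E\cup\Delta$ in $\Int B^4$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Omega$, $B'$, $E'$, $\Delta'$ and $F$ from Lemma~\ref{lemma: rooted}. By Proposition~\ref{prop: movie}, we may assume that $F$ is the trace of a rooted Legendrian movie starting at a link $\La'$, and that $(\La',E',\Delta')$ is a spanned link in $B'$.

At each death, mark a point on the dying unknot. Carry the marked points down through the movie by ambient contact isotopies. Before passing a saddle, slide them along the link, keeping them distinct, onto arcs that lie away from the saddle and belong to active components below it. This is possible because the movie is rooted. The marked points thus stay on active components, never meet a birth, and arrive on $\partial E'$. Along with each point we carry a small Darboux box meeting the link in a standard arc. We take the boxes so small that they avoid each other and the other saddles, births and deaths.

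Let $\Theta$, $C$, $D$ and $\Delta^i$ be as in Theorem~\ref{thm: bead}. Up to Legendrian isotopy, $\Theta$ is obtained from $O$ by replacing the arc in an arbitrarily small box by a tangle $T$, in such a way that the rest of $O$ lies on $\partial D$. The projection of $C$ to $S^3$ is compact and has measure zero, so we may assume that it lies in $\R^3$. Contact dilations then place it in any given Darboux ball.

Now insert $T$ in each box, at every level below the corresponding death. Isotopies, births and saddles remain moves of the same kind. Each dying unknot becomes a copy of $\Theta$ in a Darboux ball $V$ disjoint from the rest of the link, and we close it off with a copy of $C$ lying over $V$. The result is a Lagrangian cobordism $W$ to $\La$ from a link $\La^*$. This link is the connected sum of $\La'$ with one copy of $\Theta$ for each death, taken along $\partial E'$ and $\partial D$.

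Form the corresponding boundary connected sum of $4$-balls. Let $E^*$ be the boundary connected sum of $E'$ with the copies of $D$, and let $\Delta^*$ be the union of $\Delta'$ with the copies of the $\Delta^i$. Then $(\La^*,E^*,\Delta^*)$ is a spanned link.

To prove (1), note that $\lambda$ is exact on the complement of the caps in $W$, since this complement is assembled from exact cobordisms. It is also exact on $C$, which is planar with Legendrian boundary. The boundary components $\partial\Delta^i$ of each cap continue to the bottom as annuli that take part in no saddle. Each cap, together with these annuli, is therefore attached to the rest of $W$ along a single circle. Hence $\lambda|_W$ is exact.

To prove (2), fix a death. Let $Q\subset S^3\times[0,1]$ be the union of the tube swept out by its box with the region $V\times(\text{interval})$ in which the death occurs. Then $(Q,F\cap Q)$ is a standard ball pair meeting the bottom in the box, so it is a standard half-ball neighborhood of the marked point on $\partial E'$. The sets $Q$ for different deaths are disjoint. The surface $W$ is smoothly obtained from $F$ by replacing each $F\cap Q$ by a copy of $C$, lengthened by a product on $T$ inside the tube. On the other side of $\partial B'$, we have replaced a standard half-ball by a copy of $(B^4,D\cup\bigcup\Delta^i)$.

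Together, these two replacements form the connected sum of $(B^4,E\cup\Delta)$ with the sphere of Theorem~\ref{thm: bead}(3) at the marked point. After shrinking each $Q$ toward its marked point, these sums take place in small balls contained in $\Omega$. The new inner ball lies in the union of $B'$ and these small balls. Since the added spheres are unknotted, the new pair is homeomorphic to $(B^4,E\cup\Delta)$ by a map that is the identity outside the small balls. This map takes the new inner ball into $\Omega$. Dilating $W$ and lengthening its negative end, we arrange that it occupies a shell $r\leq|x|\leq1$ with $r<\frac12$.
\end{proof}

\section{Lagrangian embeddings with one singular point}\label{sec: limit}

We now iterate Proposition~\ref{prop: descent} and parametrize the limit.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
After a dilation, assume that $\Sigma\subset\Int B^4$. Start with the spanned link $(\La_0,E_0,\Delta_0)=(\emptyset,\Sigma,\emptyset)$ and apply Proposition~\ref{prop: descent} repeatedly. We obtain spanned links $(\La_k,E_k,\Delta_k)$, radii $1=r_0>r_1>\cdots$ tending to $0$, and Lagrangian cobordisms $W_k$ from $\La_{k+1}$ to $\La_k$ in the shells $r_{k+1}\leq|x|\leq r_k$. Their union $L$ is a bounded, properly embedded, smooth Lagrangian surface in $\R^4\setminus0$. It is conical near each sphere $|x|=r_k$.

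\emph{Step 1: the topological type.}
Put $B_k=r_kB^4$ and
\[
\Sigma_k=W_0\cup\dots\cup W_{k-1}\cup r_k(E_k\cup\Delta_k).
\]
Proposition~\ref{prop: descent} gives homeomorphisms $g_k$ of $\R^4$, supported in $B_k$, such that $g_k(\Sigma_{k+1})=\Sigma_k$ and $g_k(B_{k+1})$ lies in a flat chart for $\Sigma_k$ inside $B_k$. Composing $g_k$ with a compactly supported radial contraction of this chart, we can make $g_k(B_{k+1})$ as small as we like. We do so inductively, in such a way that the maps $G_k=g_0\circ\dots\circ g_k$ satisfy
\[
\operatorname{diam}G_k(B_{k+1})<2^{-k}.
\]
The sets $G_k(B_{k+1})$ are nested and meet $\Sigma$, so they intersect in a single point $\sigma\in\Sigma$. Moreover, $G_{k+1}=G_k$ outside $B_{k+1}$. The maps $G_k$ therefore converge uniformly to a continuous bijection $G$ with $G(0)=\sigma$, equal to the identity outside $B^4$. Thus $G$ is a homeomorphism, and it is isotopic to the identity by the Alexander trick. Since $L$ agrees with $\Sigma_{k+1}$ outside $B_{k+1}$, we have $G(L\cup\{0\})=\Sigma$.

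Homeomorphic surfaces are diffeomorphic, so there is a diffeomorphism $j:\Sigma\setminus\{\sigma\}\to L$. It tends to $0$ at $\sigma$, because $L$ is bounded and properly embedded in $\R^4\setminus0$.

\emph{Step 2: smoothness.}
For $k\geq1$, choose disjoint closed intervals $I_k$ around $r_k$ such that $L$ is conical in the shells $|x|\in I_k$. Let $\chi_k$ be a smooth nondecreasing function that equals $0$ to the left of $I_k$ and $1$ to its right. The map $\chi_k(|j|)\,j$ vanishes near $\sigma$, so it is a smooth map on all of $\Sigma$. Choose $c_k\in(0,2^{-k})$ so that $c_k\chi_k(|j|)\,j$ has $C^k$-norm less than $2^{-k}$, and define
\[
f=\sum_{k\geq1}c_k\,\chi_k(|j|)\,j .
\]
The series converges in every $C^n$-norm. Hence $f:\Sigma\to\R^4$ is $C^\infty$, and $f(\sigma)=0$.

Away from $\sigma$ we have $f=\Psi\circ j$, where $\Psi(x)=h(|x|)\,x$ and $h=\sum c_k\chi_k$. The function $h$ is smooth, positive, bounded and nondecreasing on $(0,\infty)$. Therefore $\Psi$ is a diffeomorphism of $\R^4\setminus0$, and it extends to a homeomorphism of $\R^4$ isotopic to the identity. It follows that $f$ is injective and satisfies (2) and (3).

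\emph{Step 3: exactness.}
The form $\lambda$ vanishes on radial vectors, so
\[
f^*\lambda=h(|j|)^2\,j^*\lambda\qquad\text{on }\Sigma\setminus\{\sigma\}.
\]
Where $|j|\in I_k$, the surface $L$ is conical and $j^*\lambda=0$. Everywhere else $h(|j|)$ is locally constant. Thus $f^*\lambda$ is closed away from $\sigma$, and by continuity it is closed on $\Sigma$.

The set $G(B_1)=g_0(B_1)$ is a compact subset of a flat chart for $\Sigma$. Hence $(L\cup\{0\})\cap B_1$ lies in a disk in $L\cup\{0\}$, and every loop in $\Sigma$ is homotopic to a loop in $j^{-1}(W_0)$. On $j^{-1}(W_0)$, the form $f^*\lambda$ is a constant multiple of $j^*\lambda$, which is exact there by Proposition~\ref{prop: descent}(1). All periods of $f^*\lambda$ therefore vanish, and this proves (1).
\end{proof}

\end{document}
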